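\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\mmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Short proofs for sign uncertainty]{Short proofs of regularity and mass concentration for the sign uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gon\c calves, Oliveira e Silva \& Ramos proved that the sharp constant in the one-dimensional $+1$ sign uncertainty principle does not change if one admits only Schwartz functions, or only bandlimited functions.
We give a short proof based on averaging over dilations, which uses no minimizers, rearrangements or numerical estimates.
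It works for both signs and in every dimension, and so confirms a conjecture of the same authors.
We also deduce their mass concentration theorem, with an explicit constant, by testing against a Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

In connection with discriminants of number fields, Bourgain, Clozel \& Kahane \cite{BCK10} found an uncertainty principle for the signs of a function and of its Fourier transform,
\[\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}\,\mmd x.\]
Cohn \& Gon\c calves \cite{CG19} later added a companion principle, related to sphere packing. To treat the two together, fix a sign $s\in\{+,-\}$, identified with $\pm1$, and write
\[r(f):=\inf\{r>0: f(x)\geq0\text{ whenever }|x|\geq r\}.\]
The class $\A_s(d)$ consists of the continuous, even functions $f:\R^d\to\R$ such that:
\begin{itemize}
\item $f$ and $\widehat f$ are integrable;
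\item $r(f)<\infty$ and $\widehat f(0)\leq0$;
\item $r(s\widehat f)<\infty$ and $sf(0)\leq0$.
\end{itemize}
The {\it sign uncertainty principle}, proved in \cite{BCK10} for $s=+$ and in \cite{CG19} for $s=-$, is the positivity of the finite constant
\begin{equation}\label{eq:A}
\mathbb A_s(d):=\inf_{f\in\A_s(d)\setminus\{{\bf 0}\}}\sqrt{r(f)\,r(s\widehat f)}.
\end{equation}
The infimum is attained \cite{CG19,GOS17}, and $\mathbb A_s(d)/\sqrt d\to1/\pi$ as $d\to\infty$ \cite[Chapter 1]{OAI26}. Minimizers in the Schwartz class $\Sch(\R^d)$ have been built from modular forms for $(s,d)=(-,8)$, $(-,24)$ and $(+,12)$; see \cite{Vi17,CKMRV17,CG19}.

Let $\mathbb A_s^{\Sch}(d)$ and $\mathbb A_s^{\mathcal B}(d)$ be the infima obtained by restricting \eqref{eq:A} to Schwartz functions and to {\it bandlimited} functions (those for which $\widehat f$ has compact support), respectively.
The question whether $\mathbb A_+^{\Sch}(d)=\mathbb A_+(d)$ goes back to \cite{BCK10}, where the two constants are shown to agree up to a factor of $2$.
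Gon\c calves, Oliveira e Silva \& Ramos \cite[Theorem 1]{GOR21} proved that
\begin{equation}\label{eq:GOR}
\mathbb A_+(1)=\mathbb A_+^{\mathcal B}(1)=\mathbb A_+^{\Sch}(1),
\end{equation}
and conjectured the same for every pair $(s,d)$ \cite[Conjecture 1]{GOR21}. We know of no other proof of \eqref{eq:GOR}, and of no earlier proof of the conjecture.

\subsection{Main results}
Our purpose is to give a simple proof of \eqref{eq:GOR}. The sign and the dimension play no role in it, so it yields the full conjecture.

\begin{theorem}\label{thm:reg}
For all $s\in\{+,-\}$ and $d\geq1$,
\[\mathbb A_s(d)=\mathbb A_s^{\mathcal B}(d)=\mathbb A_s^{\Sch}(d).\]
Moreover, the infimum in \eqref{eq:A} is unchanged if one requires $\widehat f\in C_c^\infty(\R^d)$.
\end{theorem}

The obstacle is that smoothing may destroy the two conditions at the origin, unless they hold strictly. The remedy in \cite{BCK10}, for $s=+$, is to convolve $f$ with $\delta_a+\delta_{-a}+2\delta_0$, where $f(a)<0$. This may increase $r(f)$ by $|a|$, so one needs negative values of $f$ close to the origin. In \cite{GOR21} these are found, for $d=1$, by combining the existence of a minimizer, a second moment lemma in the spirit of Logan \cite{Lo83}, several rearrangement inequalities, and the numerical bounds $0.45\leq\mathbb A_+(1)\leq0.595$ from \cite{GOS17}.

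The new observation here is that {\it the sign of $f(a)$ does not matter}. A little beyond the last sign change, an average of dilates of $f$ dominates all small translates of a shorter average. These translates can therefore be subtracted as well as added. It is then enough to find a small $a$ with $f(a)\neq0$, which takes a few lines.

The remaining ingredients are familiar, and we prove them as we go. The reduction to radial eigenfunctions and the mollification follow \cite{BCK10,CG19,GOR21}. The combination \eqref{eq:h} below is a symmetrized form of the convolution from \cite{BCK10}; Lee \cite[Proposition 2.4]{Le26} applies it to an explicit minimizer for $\mathbb A_-(1)$, whose sign near the origin is known. The corresponding regularity question for the sphere packing linear program is treated in \cite[Proposition 3.5]{CLS22}.

The second theorem of \cite{GOR21} concerns the positive mass of $-1$ eigenfunctions. It also has a direct proof, in the following stronger form.

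\begin{theorem}\label{thm:mass}
For all $d\geq1$ and $R>0$, there is $\sigma=\sigma(d,R)>0$ such that
\[\int_{|x|<r(g)}g_+\geq\sigma\|g\|_{L^1}\]
for every $g\in\A_-(d)$ with $\widehat g=-g$, $g(0)=0$ and $r(g)\leq R$.
\end{theorem}

Here $g_+:=\max\{g,0\}$, and $\sigma$ is given by \eqref{eq:sigma}. The choice $R=\mathbb A_-(d)+1$ recovers \cite[Theorem 2]{GOR21}, which was proved for radial near-minimizers by a compactness argument.

\subsection{Outline}
Theorems \ref{thm:reg} and \ref{thm:mass} occupy \S\ref{sec:reg} and \S\ref{sec:mass}, which are independent of each other. The two lemmata used in \S\ref{sec:reg} are verified in \S\ref{sec:lemmata}. Only textbook properties of the Fourier transform are assumed.

\subsection{Notation}
We write $B_r:=\{x\in\R^d:|x|<r\}$. Fix an even, nonnegative $\psi\in C_c^\infty(B_{1/2})$ with integral $1$, and set $\varphi_\delta(x):=\delta^{-d}(\psi*\psi)(x/\delta)$ for $\delta>0$. Then $\varphi_\delta$ is even, nonnegative, supported in $B_\delta$, and has integral $1$. Its transform $\widehat\varphi_\delta(\xi)=\widehat\psi(\delta\xi)^2$ is nonnegative, and tends to $1$ locally uniformly as $\delta\to0^+$.

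\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

Fix $R>r>\mathbb A_s(d)$. Restricting an infimum cannot decrease it, so it suffices to find a nonzero $F\in\A_s(d)$ of the required regularity with $r(F)\leq R$ and $r(s\widehat F)\leq R$.

\subsection{Proof of $\mathbb A_s(d)=\mathbb A_s^{\Sch}(d)$}\label{ssec:S}
There are three steps, of which only the second is new.

\medskip
\noindent\textit{Step 1. There is a radial $f\in\A_s(d)$ such that $\widehat f=sf$, $f\geq0$ outside $B_r$, and $f(x_0)>0$ for some $|x_0|>r$.}

Take a nonzero $f_0\in\A_s(d)$ with $r(f_0)r(s\widehat f_0)<r^2$. After a dilation, both $f_0$ and $s\widehat f_0$ are nonnegative outside $B_r$. They cannot both have compact support, so one of them is positive at a point $x_0$ with $|x_0|>r$. The average $f$ of $f_0+s\widehat f_0$ over the orthogonal group has the stated properties.

\medskip
\noindent\textit{Step 2. There is $g\in\A_s(d)$ such that $\widehat g=sg$, $sg(0)<0$ and $r(g)<R$.}

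If $f(0)\neq0$, take $g=f$. Assume then that $f(0)=0$, and define
\[M_\tau f(x):=\int_{-\tau}^{\tau}e^{td/2}f(e^tx)\,\mmd t\qquad(\tau>0).\]
The Fourier transform of $e^{td/2}f(e^t\cdot)$ is $se^{-td/2}f(e^{-t}\cdot)$. Hence $M_\tau f$ is again a continuous, integrable, radial eigenfunction with eigenvalue $s$, and $M_\tau f(0)=0$. We need two facts.

\begin{lemm}\label{lem:nonzero}
Let $f\in L^1(\R^d)$ be real-valued, continuous, nonnegative outside $B_r$, and positive at some $x_0$ with $|x_0|>r$. Then $\widehat f$ does not vanish identically on any ball $B_\delta$.
\end{lemm}

\begin{lemm}\label{lem:dom}
Let $f:\R^d\to\R$ be continuous, radial, and nonnegative outside $B_r$, and let $0<\tau\leq\eps$. If $|x|\geq e^{2\eps}r$ and $|y-x|\leq(1-e^{-\eps})r$, then
\[0\leq M_\tau f(y)\leq e^{\eps d/2}M_{2\eps}f(x).\]
\end{lemm}

Choose $\eps>0$ with $e^{2\eps}r<R$. Since $\widehat f=sf$, Lemma \ref{lem:nonzero} gives a point $a$ with $|a|\leq(1-e^{-\eps})r$ and $f(a)\neq0$. Since $M_\tau f(a)/(2\tau)\to f(a)$ as $\tau\to0^+$, we can fix $\tau\in(0,\eps]$ with $M_\tau f(a)\neq0$. Set $u:=M_\tau f$, $v:=e^{\eps d/2}M_{2\eps}f$, and
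\begin{equation}\label{eq:h}
h(x):=u(x+a)+u(x-a)+2\cos(2\pi\langle a,x\rangle)\,u(x).
\end{equation}
The function $h$ is even and integrable, and $h(0)=2u(a)\neq0$. The Fourier transform exchanges translations and modulations, so $\widehat h=sh$. Lemma \ref{lem:dom}, applied with $y=x+a$, $y=x-a$ and $y=x$, gives
\[|h(x)|\leq4v(x)\quad\text{for }|x|\geq e^{2\eps}r.\]
Thus both functions
\[4v+h\qquad\text{and}\qquad4v-h\]
are eigenfunctions with eigenvalue $s$, and both are nonnegative for $|x|\geq e^{2\eps}r$. Their values at the origin are $2u(a)$ and $-2u(a)$. Let $g$ be the one for which $\widehat g(0)=sg(0)<0$.

\medskip
\noindent\textit{Step 3. There is $k\in\A_s(d)\cap\Sch(\R^d)$ such that $sk(0)<0$, $\widehat k(0)<0$, and both $k$ and $s\widehat k$ are nonnegative outside $B_R$.}

For $0<\delta<R-r(g)$, let
\[k:=(g*\varphi_\delta)\,\widehat\varphi_\delta,\qquad\text{so that}\qquad s\widehat k=(g\,\widehat\varphi_\delta)*\varphi_\delta.\]
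All derivatives of $g*\varphi_\delta$ are bounded, so $k$ is an even Schwartz function. Since $\varphi_\delta,\widehat\varphi_\delta\geq0$ and $\varphi_\delta$ is supported in $B_\delta$, both $k$ and $s\widehat k$ are nonnegative outside $B_R$. As $\delta\to0^+$, both $sk(0)$ and $\widehat k(0)$ tend to $sg(0)<0$, so any sufficiently small $\delta$ will do. This proves that $\mathbb A_s(d)=\mathbb A_s^{\Sch}(d)$.

\subsection{Proof of $\mathbb A_s(d)=\mathbb A_s^{\mathcal B}(d)$}
We truncate $\widehat k$, and compensate for the error by a small function whose spectrum lies in $B_R$.

Let $\chi\in C_c^\infty(\R^d)$ be even, nonnegative, and equal to $1$ near the origin. Define $k_n$ and $E_n$ by
\[\widehat k_n(\xi):=\chi(\xi/n)\,\widehat k(\xi),\qquad E_n(x):=\max_{|z-x|\leq1}|k(z)-k_n(z)|.\]
The function $E_n$ is even and continuous, and for every $N\geq0$,
\[(1+|x|)^NE_n(x)\leq2^N\sup_{z\in\R^d}(1+|z|)^N|k(z)-k_n(z)|.\]
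Since $k_n\to k$ in $\Sch(\R^d)$, it follows that each $E_n$ decays rapidly, so that $\widehat E_n$ is smooth, and that $\|E_n\|_{L^1}\to0$.

Let $w:=c\,\widehat\varphi_R\geq0$, with $c>0$ chosen so that $\int_{B_1}w=1$, and consider the real, even function
\[F_n:=k_n+E_n*w,\qquad\widehat F_n=\chi(\cdot/n)\,\widehat k+c\,\widehat E_n\,\varphi_R\in C_c^\infty(\R^d).\]
For every $x\in\R^d$,
\[(E_n*w)(x)\geq\int_{B_1}E_n(x-y)w(y)\,\mmd y\geq|k(x)-k_n(x)|.\]
Outside $B_R$ we therefore have $F_n\geq k\geq0$, and also $s\widehat F_n=\chi(\cdot/n)\,s\widehat k\geq0$. Finally, $\|E_n\|_{L^1}\to0$ gives
\[sF_n(0)\to sk(0)<0,\qquad\widehat F_n(0)\to\widehat k(0)<0.\]
For large $n$, the function $F=F_n$ is thus a nonzero element of $\A_s(d)$ with $\widehat F\in C_c^\infty(\R^d)$, $r(F)\leq R$ and $r(s\widehat F)\leq R$. Theorem \ref{thm:reg} follows. \qed

\section{Proof of Theorem \ref{thm:mass}}\label{sec:mass}

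We may assume that $\|g\|_{L^1}=1$, whence $|g|=|\widehat g|\leq1$. Write $r=r(g)$ and
\[W(x):=e^{-\pi|x|^2}-e^{-\pi r^2}.\]
We have $\int g=-g(0)=0$. Also $\int g(x)e^{-\pi|x|^2}\,\mmd x=0$, because the two factors are Fourier eigenfunctions with opposite eigenvalues. Hence $\int gW=0$. Since $gW\leq0$ outside $B_r$, and $0<W\leq1$ on $B_r$,
\begin{equation}\label{eq:gW}
\frac12\int_{\R^d}|gW|=\int_{\R^d}(gW)_+\leq\int_{B_r}g_+.
\end{equation}
To bound the left-hand side from below, we discard the set where $W$ is small; compare \cite[Theorem 2]{CQ23}. Let
\begin{equation}\label{eq:sigma}
\rho:=\min\Big\{1,\frac1{4d|B_1|(R+1)^{d-1}}\Big\},\qquad
\sigma:=\frac14e^{-\pi R^2}\big(1-e^{-\pi\rho^2}\big).
\end{equation}
The shell $S:=\{x:||x|-r|<\rho\}$ has measure at most $2\rho\,d|B_1|(R+1)^{d-1}\leq\frac12$, so $\int_{\R^d\setminus S}|g|\geq\frac12$. Outside $S$ we have $||x|^2-r^2|\geq\rho^2$, and therefore
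\[|W(x)|=e^{-\pi r^2}\big|e^{\pi(r^2-|x|^2)}-1\big|\geq4\sigma.\]
The left-hand side of \eqref{eq:gW} is thus at least $\sigma$. \qed

\section{Proofs of Lemmata}\label{sec:lemmata}

Lemma \ref{lem:nonzero} is an elementary instance of a classical principle of L\'evy and Raikov: if the Fourier transform of a positive measure is analytic near the origin, then it is analytic on the whole line \cite[Chapter 7]{Lu70}. We argue directly with moments, using high ones where \cite{Lo83} and \cite[Lemma 1]{GOR21} use the second.

\begin{proof}[Proof of Lemma \ref{lem:nonzero}]
Suppose that $\widehat f=0$ on $B_\delta$. Decreasing $\delta$, we may assume that $\widehat\varphi_\delta(x_0)>0$. For every integer $n\geq1$, the function $\Delta^n\varphi_\delta$ is supported in $B_\delta$, and so
\[0=\int_{\R^d}\widehat f\;\Big(\frac{-\Delta}{4\pi^2r^2}\Big)^n\varphi_\delta
=\int_{\R^d}\Big(\frac{|x|}r\Big)^{2n}f(x)\,\widehat\varphi_\delta(x)\,\mmd x.\]
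As $n\to\infty$, the contribution of $B_r$ to the last integral tends to $0$, by dominated convergence. The contribution of the complement is at least $\int_{|x|\geq r}f\widehat\varphi_\delta$, which is positive and independent of $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Since $|y-x|\leq(1-e^{-\eps})|x|$ and $2-e^{-\eps}\leq e^\eps$, we can write $|y|=e^\theta|x|$ with $|\theta|\leq\eps$. As $f$ is radial,
\[M_\tau f(y)=M_\tau f(e^\theta x)=e^{-\theta d/2}\int_{\theta-\tau}^{\theta+\tau}e^{td/2}f(e^tx)\,\mmd t.\]
The interval of integration is contained in $[-2\eps,2\eps]$, and the integrand is nonnegative on this larger interval because $|x|\geq e^{2\eps}r$. Both inequalities follow.
\end{proof}

\end{document}
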